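\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\E}{\mathsf{E}}
\let\P\relax
\DeclareMathOperator{\P}{\mathsf{P}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Distributed Simulation of Random Processes:\\ When Finite Common Randomness Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the one-shot exact common information $G$ between a log-concave signal and its observation in white Gaussian noise, up to universal constants and in every dimension, finite or infinite. If the covariance of the signal has eigenvalues $\sigma_1^2\ge\sigma_2^2\ge\cdots$, then $G$ is finite if and only if $\sum_k\sigma_k\log k<\infty$, while Wyner's common information is finite if and only if $\sum_k\sigma_k<\infty$. When the second series diverges, as it does for Brownian motion, no discrete common randomness can simulate the pair. We also determine $G$ for any $n$ jointly Gaussian processes, up to constants depending only on $n$. For a signal with an arbitrary distribution, we show that discrete common randomness suffices if and only if a majorizing measure integral is almost surely finite. The upper bounds use a Poisson expansion of the joint density. The converse for log-concave signals uses a coupling built from two oppositely ordered triangular maps, together with the slicing theorem.
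\end{abstract}

\section{Introduction}

Suppose that Alice is to produce a random signal $X$, and Bob its observation $Y$ in white Gaussian noise, with exactly the right joint distribution. How much randomness must they share? For a Gaussian scalar $X$, Li and El Gamal~\cite{LE} showed that a finite amount is enough. Does this remain true when $X$ is a random process, say Brownian motion on the unit interval?

It does not. For Brownian motion the mutual information is only $0.22$ nats, yet no finite string of common bits suffices, even if its expected length may be infinite. We obtain this from a formula that gives the required amount of common randomness, up to constants, for every log-concave signal and every Gaussian source.

In the general problem, $n$ agents receive the same variable $W$, and agent $i$ generates $X_i$ from $W$ and private randomness. We call $W$ \emph{admissible} if it takes countably many values and $X_1,\ldots,X_n$ are conditionally independent given $W$. The \emph{common entropy}, or one-shot exact common information~\cite{KLE,LE}, is
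\[
G(X_1;\ldots;X_n)=\inf\{H(W):\ W\text{ admissible}\},
\]
with $G=\infty$ if there is no admissible $W$. It is within one bit of the least expected length of a prefix-free description of the common randomness. Wyner's common information~\cite{Wyner} is $J=\inf I(V;X_1,\ldots,X_n)$, where $V$ makes the $X_i$ conditionally independent but need not be discrete. For two agents, $I\le J\le G$.

Much is known about the asymptotic versions of this problem. Satpathy and Cuff~\cite{SC} computed $J$ for pairs of Gaussian vectors. Yu and Tan~\cite{YT} showed that the exact common information rate of a memoryless source can exceed $J$. Yu~\cite{Yu1} recently proved their conjectured formula for this rate for a scalar Gaussian pair; see also~\cite{Yu2} for discrete sources.

The one-shot quantity $G$ is less well understood, and is NP-hard to compute~\cite{BV}. Li and El Gamal~\cite{LE} raised the question of when it is finite for continuous sources. For $n$ scalar variables with a log-concave pdf, they bounded it by the dual total correlation, a multivariate form of mutual information, plus $O(n^2)$. Castellano, Sekatski and Brunner~\cite{CSB} gave a sufficient condition for the related problem of exact channel simulation with finite expected length, which requires a covering dimension to be finite. These results do not apply to sources with infinitely many degrees of freedom.

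Our answer is in terms of the functional
\begin{equation}\label{eq:psi}
\Psi(s)=1+\sum_{k\ge1}\log(1+s_k)+\sum_{j\ge0}\min\Big\{1,\sum_{k>2^j}s_k\Big\}
\end{equation}
of a sequence $s_1\ge s_2\ge\cdots\ge0$. Let $Y=X+Z$, where $Z$ is white Gaussian noise. If $X$ is log-concave, with covariance eigenvalues $\sigma_k^2$, we prove that
\[
c\,\Psi(\sigma)\le1+G(X;Y)\le C\,\Psi(\sigma)
\]
for universal constants $c,C>0$, and that
\begin{align*}
G<\infty&\iff\textstyle\sum_k\sigma_k\log k<\infty,\\
J<\infty&\iff\textstyle\sum_k\sigma_k<\infty\iff\text{an admissible $W$ exists}.
\end{align*}
In particular, $J$ can be arbitrarily small while $G$ is infinite. We prove a corresponding formula for $G$ for $n$ arbitrary jointly Gaussian processes. For a signal with any distribution $\mu$ on a separable Hilbert space, we show that an admissible $W$ exists if and only if
\[
\int_0^1\sqrt{\log\frac1{\mu(B(X,r))}}\;dr<\infty\quad\text{almost surely}.
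\]

Our scheme expands the interaction term of the joint density into nonnegative products indexed by Poisson counts. Weakly correlated coordinates usually have zero counts, and so cost very little. The converse starts from the idea of Yu and Tan~\cite{YT} of testing a component of the mixture against a worst-case coupling of its marginals. To obtain the last sum in~\eqref{eq:psi}, which decides whether $G$ is finite, we bound the total weight of any $m$ components at once.

Section~\ref{sec:bil} presents the scheme, which applies to any number of agents. Section~\ref{sec:lc} proves the matching converse for log-concave signals and for Gaussian processes. Section~\ref{sec:arb} treats arbitrary distributions. The longer proofs are in the Appendix.

\subsection{Notation}

Logarithms are natural unless a base is shown, and $h$ is differential entropy. The letters $c,C$ denote positive universal constants that may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. Random variables take values in standard Borel spaces. For a sequence $x$, we write $x^k=(x_1,\ldots,x_k)$ and $x_k^d=(x_k,\ldots,x_d)$. The Euclidean or $\ell^2$ norm is $\|x\|$, and $B(x,r)$ is the closed ball. The singular values of a compact operator $T$ are $s_1(T)\ge s_2(T)\ge\cdots$. Finite sequences are padded with zeros. A random sequence is log-concave if all its finite-dimensional marginals are.

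A nonnegative integer random variable with mean at most $x$ has entropy at most
\[
g(x)=\log(1+x)+x\log(1+1/x).
\]
The function $g$ is increasing and concave, with $g(0)=0$. A discrete $W$ is \emph{sorted} if it takes the values $1,2,\ldots$ with nonincreasing probabilities. In that case $\P\{W=w\}\le1/w$, so
\begin{equation}\label{eq:sorted}
\E\log W\le H(W).
\end{equation}

\section{Sources with Bilinear Interactions}\label{sec:bil}

We construct the common randomness one factor of the density at a time.

\begin{defn}[Expansion and label]
An \emph{expansion} of a positive function $F(x,y)$ is a countable sum $F(x,y)=\sum_wa_w(x)b_w(y)$ with measurable $a_w,b_w\ge0$. Its \emph{label} for a random pair $(X,Y)$ is the random variable $W$ with
\[
\P\{W=w\mid X,Y\}=a_w(X)b_w(Y)/F(X,Y).
\]
\end{defn}

Multiplying $F$ by a positive function of $x$ alone or of $y$ alone does not change the label. Expansions of several functions multiply to an expansion of their product, whose label is the tuple of the individual labels, drawn conditionally independently. We may also \emph{reveal} a discrete function of $x$ or of $y$, that is, include its value in the label and expand $F$ separately for each value.

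Suppose that $(X_1,\ldots,X_n)$ has density $\prod_{i<j}F_{ij}(x_i,x_j)$ with respect to a product of $\sigma$-finite measures. Let $W$ be the tuple of labels of expansions of the $F_{ij}$. On the event $\{W=w\}$, the joint density is a product of functions of the individual $x_i$. Hence $W$ is admissible, and agent $i$ simply draws $X_i$ from $P_{X_i|W}$.

\begin{example}\label{ex:iid}
Let $(X,Y)$ consist of $d$ independent standard Gaussian pairs with correlation $\rho\in(0,1/2]$. We can take $F=e^{s\langle x,y\rangle}$ with $s=\rho/(1-\rho^2)$. For $d=1$, put $u=\sqrt s\,x$ and $v=\sqrt s\,y$, and reveal $\lfloor u\rfloor$ and $\lfloor v\rfloor$. Up to functions of a single variable, $e^{uv}$ is then $\sum_m(u'v')^m/m!$, where $u',v'$ are the fractional parts. The label consists of two integer parts and one Poisson count, and has finite entropy.
\end{example}

Repeating this construction $d$ times costs at least a constant per coordinate, however small $\rho$ is. The following quantities measure the true cost.

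\begin{defn}[Tail entropy]
For $s_1\ge s_2\ge\cdots\ge0$, let $\tau_r(s)=\sum_{k>r}s_k$. The \emph{tail entropy} of $s$ is
\[
L(s)=\sum_{j\ge0}\min\{1,\tau_{2^j}(s)\}.
\]
Thus $\Psi(s)=1+\sum_k\log(1+s_k)+L(s)$. For a compact operator $T$, we write $\Psi(T)=\Psi(s(T))$.
\end{defn}

To interpret $L$, suppose that coordinate $k$ is active with probability $\min\{1,s_k\}$, independently of the others. Then $L(s)$ is comparable to the expected logarithm of the last active index. The functional $\Psi$ is nondecreasing in each $s_k$, and has the following further properties.

\begin{prop}\label{prop:psi}
Let $s,t$ be nonincreasing nonnegative sequences, and let $T,T'$ be compact operators.
\begin{enumerate}
\item Finiteness. $\Psi(s)<\infty$ if and only if $\sum_ks_k\log k<\infty$.
\item Comparison. If $\alpha\ge1$ and $t_k\le\alpha s_k(1+s_k)$ for all $k$, then $\Psi(t)\le2\alpha\Psi(s)$.
\item Sum. $\Psi(T+T')\le2\Psi(T)+2\Psi(T')$.
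\end{enumerate}
\end{prop}

These are verified in Appendix~\ref{app:psi}.

We call random vectors $X_i\in\mathbb R^{d_i}$ a \emph{bilinear source} if they have finite nonsingular covariance matrices $K_i$, and their joint density with respect to some product of $\sigma$-finite measures is
\[
\exp\Big(\sum_{i<j}x_i^TQ_{ij}x_j\Big).
\]
The \emph{interaction matrices} of the source are $S_{ij}=K_i^{1/2}Q_{ij}K_j^{1/2}$. This class includes all nondegenerate Gaussian vectors. It also includes every input with finite nonsingular covariance, paired with its output through a Gaussian noise channel.

\begin{thm}\label{thm:upper}
Every bilinear source satisfies
\[
G(X_1;\ldots;X_n)\le C\sum_{i<j}\Psi(S_{ij}).
\]
\end{thm}

\noindent\textbf{Example~\ref{ex:iid}} (continued). Here $S_{12}=sI_d$, so
\begin{equation}\label{eq:iid}
\Psi(S_{12})\asymp1+\rho d+\min\{1,\rho d\}\log d.
\end{equation}
By Theorem~\ref{thm:lc} below, this is the order of $1+G$. For $\rho=1/d$ we get $G\asymp\log d$ as $d\to\infty$, although $I\to0$ and $J=\frac d2\log\frac{1+\rho}{1-\rho}\to1$.

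\medskip
The proof of Theorem~\ref{thm:upper} uses two expansions. The first handles a single coordinate.

\begin{lem}\label{lem:poisson}
Let $U,V$ be real random variables with $\E U^2\le s$ and $\E V^2\le s$, where $s>0$. Then $e^{uv}$ has an expansion whose label for $(U,V)$ has entropy at most $Cg(s)$. The label equals a fixed null value with probability at least $1-11s$.
\end{lem}

\begin{IEEEproof}
Reveal the nearest integers to $u$ and $v$. The nearest integer to $u$ has absolute value at most $4u^2$. It is therefore nonzero with probability at most $4s$. Considering its positive and negative parts, its entropy is at most $2g(4s)\le8g(s)$. The same holds for $v$. It remains to expand $e^{u'v'}$, where the remainders satisfy $|u'|\le\min\{|u|,1/2\}$ and $|v'|\le\min\{|v|,1/2\}$.

Let $\delta=\min\{1,\sqrt s\}$. For $a\in\delta\mathbb Z$, define $\chi_a(t)=\max\{0,1-|t-a|/\delta\}$. Then
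\[
\sum_a\chi_a(t)=1,\qquad\sum_aa\chi_a(t)=t,\qquad q(t):=\sum_aa^2\chi_a(t)\le t^2+\delta^2/4.
\]
Consequently
\[
u'v'+\tfrac12q(u')+\tfrac12q(v')=\sum_{a,b}\lambda_{ab},\qquad\lambda_{ab}=\tfrac12(a+b)^2\chi_a(u')\chi_b(v')\ge0.
\]
At most $D=16/\delta^2$ pairs $(a,b)$ can contribute. Up to functions of a single variable, $e^{u'v'}$ equals
\[
\prod_{a,b}\ \sum_{N_{ab}\ge0}\frac{\lambda_{ab}^{N_{ab}}}{N_{ab}!}.
\]
This is an expansion, and its label consists of counts $N_{ab}$ that are conditionally Poisson with means $\lambda_{ab}$.

Since $\sum\lambda_{ab}\le q(u')+q(v')$, the expected total count is at most $3\delta^2\le3s$. By concavity of $g$, the entropy of the counts is at most
\[
D\,g(3\delta^2/D)\le3\delta^2\Big(1+\log\Big(1+\frac{16}{3\delta^4}\Big)\Big)\le C\delta^2\log(1+\delta^{-2})\le Cg(s).
\]
The null value is the one in which both nearest integers and all counts are zero.
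\end{IEEEproof}

In Example~\ref{ex:iid}, this lemma gives a cost of order $\rho d\log(1/\rho)$. The second expansion removes the logarithmic factor by treating many coordinates jointly.

\begin{lem}\label{lem:block}
Let $U,V$ be random vectors in $\mathbb R^d$. Then $e^{\langle u,v\rangle}$ has an expansion whose label for $(U,V)$ has entropy at most
\[
C\big(1+\E\|U\|^2+\E\|V\|^2+\log d\big).
\]
\end{lem}

This lemma is proved in Appendix~\ref{app:block}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Fix $i<j$ and let $s=s(S_{ij})$. Center the two vectors and apply the singular value decomposition. Up to functions of a single variable,
\[
\exp(x_i^TQ_{ij}x_j)=\prod_ke^{u_kv_k},
\]
where $u_k$ is a function of $x_i$, $v_k$ is a function of $x_j$, and both have second moment $s_k$. It suffices to expand this product with label entropy at most $C\Psi(s)$.

Let $l_0$ be the least $l\ge0$ with $\tau_{2^l}\le1$, and put $r=2^{l_0}$. Then $L(s)=l_0+\sum_{l\ge l_0}\tau_{2^l}$. We divide the indices into three groups.

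For each $k\le r$ with $s_k>1$, use Lemma~\ref{lem:poisson}. The cost is at most $Cg(s_k)\le C\log(1+s_k)$.

For all $k\le r$ with $s_k\le1$ together, use Lemma~\ref{lem:block}. These indices satisfy $s_k\le2\log(1+s_k)$, and $\log r\le L(s)$. So the cost is at most $C\Psi(s)$.

For each $k>r$, use Lemma~\ref{lem:poisson}. Since $s_k\le1$ and $s_k\log(k^{-2}/s_k)\le k^{-2}$,
\[
g(s_k)\le s_k\log(2e/s_k)\le2s_k+2s_k\log k+k^{-2}.
\]
Moreover $\tau_r\le1$, and
\[
\sum_{k>r}s_k\lceil\log_2k\rceil=l_0\tau_r+\sum_{l\ge l_0}\tau_{2^l}\le L(s).
\]
Thus this group costs at most $C(1+L(s))$.
\end{IEEEproof}

\subsection{Infinite Sequences}

The bound in Theorem~\ref{thm:upper} does not involve the dimensions, and it passes to the limit. Let each $X_i$ be a finite or infinite random sequence, and let $X_i^{(d)}$ consist of its coordinates of index at most $d$.

\begin{prop}\label{prop:limit}
Let $t$ be a nonincreasing sequence. Suppose that for every $d$, the source $(X_1^{(d)},\ldots,X_n^{(d)})$ is bilinear, with $s_k(S_{ij})\le t_k$ for all $i<j$ and all $k$. Then
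\[
G(X_1;\ldots;X_n)\le Cn^2\Psi(t).
\]
If $\sum_kt_k<\infty$, an admissible $W$ exists.
\end{prop}

The proof, a compactness argument, is in Appendix~\ref{app:limit}.

\section{Log-Concave Signals}\label{sec:lc}

We now consider two agents, and use subscripts for coordinates. Let $X=(X_1,X_2,\ldots)$ be a finite or infinite sequence with $\E\|X\|^2<\infty$. Assume that its coordinates are uncorrelated, with standard deviations $\sigma_1\ge\sigma_2\ge\cdots$. Let
\[
Y=X+Z,
\]
where the $Z_k$ are i.i.d.\ standard Gaussian and independent of $X$. Coordinates with $\sigma_k=0$ play no role and are dropped. Expansion in the eigenbasis of the signal covariance brings the continuous-time channel $dY_t=X_t\,dt+dB_t$ to this form.

\begin{thm}\label{thm:lc}
For every such signal,
\[
G(X;Y)\le C\Psi(\sigma),\qquad J(X;Y)\le\tfrac32\sum_k\log(1+\sigma_k).
\]
If $X$ is log-concave, then
\[
c\Psi(\sigma)\le1+G(X;Y)\le C\Psi(\sigma),
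\]
so $G<\infty$ if and only if $\sum_k\sigma_k\log k<\infty$. Moreover, for log-concave $X$ the following are equivalent: an admissible $W$ exists; $J<\infty$; $\sum_k\sigma_k<\infty$.
\end{thm}

Thus, among signals with a given covariance, every log-concave one is the hardest to simulate, up to constants.

\begin{example}\label{ex:bm}
Let $X$ be fractional Brownian motion on $[0,1]$ with Hurst index $\alpha$. Then $\sigma_k$ is of order $k^{-\alpha-1/2}$~\cite{Bronski}. Hence $G<\infty$ for $\alpha>1/2$, and there is no admissible $W$ for $\alpha\le1/2$. For ordinary Brownian motion, $\sigma_k=1/(\pi(k-1/2))$ and $I(X;Y)=\frac12\log\cosh1\approx0.22$.
\end{example}

\begin{example}
Let $X$ be Gaussian with $\sigma_k=\epsilon/(k\log^2(ek))$. Then $J\le C\epsilon$ and an admissible $W$ exists, but $G=\infty$. The common entropy of any number of independent copies is then also infinite, and so is the exact common information rate. Applying a Borel isomorphism at each agent gives two real random variables with a joint pdf that have the same properties.
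\end{example}

The converse needs two lemmas. The first gives a single coupling that is negatively correlated in every coordinate. It is a coordinatewise relative of Fathi's inequality~\cite{Fathi}, which was used in~\cite{Yu1}. The reversal of order in its proof is modeled on the time reversal of Courtade, Fathi and Mikulincer~\cite{CFM}.

\begin{lem}\label{lem:coupling}
Any two random vectors $\xi,\eta$ in $\mathbb R^d$ with finite second moments and finite differential entropies can be coupled so that, for every $k$,
\[
\Cov(\xi_k,\eta_k)\le-\exp\big(h(\xi_k\mid\xi^{k-1})+h(\eta_k\mid\eta_{k+1}^d)-3\big).
\]
\end{lem}

\begin{IEEEproof}
Let $U_1,\ldots,U_d$ be i.i.d.\ uniform on $(0,1)$. For $k=1,\ldots,d$, set $\xi_k=\phi_k(U_k)$, where $\phi_k$ is the conditional quantile function of $\xi_k$ given $\xi^{k-1}$. For $k=d,\ldots,1$, set $-\eta_k=\psi_k(U_k)$, where $\psi_k$ is the conditional quantile function of $-\eta_k$ given $\eta_{k+1}^d$. Both vectors have the right distributions.

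The random function $\phi_k$ is determined by $U^{k-1}$, and $\psi_k$ by $U_{k+1}^d$. So $\phi_k$, $\psi_k$ and $U_k$ are independent. In particular, the conditional means of $\xi_k$ and $-\eta_k$ given $(\phi_k,\psi_k)$ are uncorrelated. Let $\kappa(u,v)=\min\{u,v\}(1-\max\{u,v\})$. Hoeffding's covariance identity and Jensen's inequality give
\begin{align*}
\Cov(\xi_k,-\eta_k)&=\E\iint\kappa(u,v)\,d\phi_k(u)\,d\psi_k(v)\\
&\ge\E\iint\kappa(u,v)\,\phi_k'(u)\psi_k'(v)\,du\,dv\\
&\ge\exp\Big(\iint\log\kappa\,du\,dv+\E\log\phi_k'(U_k)+\E\log\psi_k'(U_k)\Big).
\end{align*}
The double integral equals $2\int_0^12(1-t)\log t\,dt=-3$. The quantile function $\phi$ of a pdf $p$ satisfies $\phi'(u)=1/p(\phi(u))$ almost everywhere. Hence the two expectations are the conditional entropies in the statement.
\end{IEEEproof}

For the next lemma, let $X$ be log-concave and of finite dimension $d$. Let $f$ be the density of $P_{XY}$ with respect to $P_X\times P_Y$, and define
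\[
\bar\sigma_k=(\sigma_1\cdots\sigma_k)^{1/k},\qquad\theta(r)=\sum_{k=1}^de^{-r/k}\bar\sigma_k.
\]
The sequence $\bar\sigma_k$ is nonincreasing, and $\bar\sigma_k\ge\sigma_k$. The lemma limits the share of the probability of a large rectangle that one product measure can supply.

\begin{lem}\label{lem:rect}
Let $a$ and $b$ be probability densities with respect to $P_X$ and $P_Y$, with $\|a\|_\infty\|b\|_\infty\le e^r$. If $t\,a(x)b(y)\le f(x,y)$ almost everywhere, then
\[
t\le e^{-c\theta(r)}\P\{a(X)b(Y)>0\}.
\]
\end{lem}

The proof is in Appendix~\ref{app:rect}. It is the only place where log-concavity is used.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lc}]
\emph{Upper bounds.} The pair $(X^d,Y^d)$ has density $e^{\langle x,y\rangle}$ with respect to the product of $e^{-\|x\|^2/2}P_{X^d}(dx)$ and $P_{Z^d}$. It is therefore bilinear, with singular values $\sigma_k\sqrt{1+\sigma_k^2}\le\sigma_k(1+\sigma_k)$. Propositions~\ref{prop:psi} and~\ref{prop:limit} give $G\le C\Psi(\sigma)$.

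For $J$, let $\alpha_k=\sigma_k/(1+\sigma_k)$. Split $Z_k$ into independent Gaussians $Z_k'$ and $Z_k''$ with variances $\alpha_k$ and $1-\alpha_k$. Then $X$ and $Y$ are conditionally independent given $V=X+Z'$, and
\[
I(V^d;X^d,Y^d)=h(V^d)-h(V^d\mid X^d,Y^d)\le\frac12\sum_{k\le d}\log\frac{\sigma_k^2+\alpha_k}{\alpha_k(1-\alpha_k)}\le\frac32\sum_{k\le d}\log(1+\sigma_k).
\]
Now let $d$ increase.

\smallskip
For the converse, first let the dimension $d$ be finite. Let $W$ be admissible and sorted, with probabilities $p_w>0$. Put $u_w(x)=\P\{W=w\mid X=x\}$ and $v_w(y)=\P\{W=w\mid Y=y\}$. Then, almost everywhere,
\[
f(x,y)=\sum_w\frac{u_w(x)v_w(y)}{p_w}.
\]

\emph{One component.} Suppose that $H=H(W)<\infty$, so that $p_1\ge e^{-H}$. Lemma~\ref{lem:rect} with $a=u_1/p_1$, $b=v_1/p_1$, $t=p_1$ and $r=2H$ gives
\[
\theta(2H)\le CH.
\]
Let $k_0=\lfloor H\rfloor+1$. The terms of $\theta(2H)$ with index above $k_0$ show that $\tau_{k_0}(\sigma)\le CH$. For any $k\le d$, the terms with index in $[k/2,k]$ show that $\frac k2e^{-4H/k}\bar\sigma_k\le CH$. Hence $\bar\sigma_k\le Ce^{5H/k}$, and so
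\[
\sum_{l\le k}\log\sigma_l\le5H+Ck.
\]
Take $k$ to be the number of indices $l\le k_0$ with $\sigma_l>1$. We obtain
\begin{equation}\label{eq:head}
\sum_l\log(1+\sigma_l)\le k_0\log2+5H+Ck_0+\tau_{k_0}(\sigma)\le C(1+H).
\end{equation}

\emph{Many components.} We claim that, whether or not $H(W)$ is finite,
\begin{equation}\label{eq:key}
\P\{W\le m\}\le\exp\big(-c\,\tau_{m^3}(\sigma)\big)+\frac4m\qquad\text{for all integers }m\ge2.
\end{equation}
For $w\le m$, round $u_w$ and $v_w$ down to multiples $\tilde u_w$ and $\tilde v_w$ of $m^{-2}$. Let
\[
\tilde f(x,y)=\sum_{w\le m}\frac{\tilde u_w(x)\tilde v_w(y)}{p_w}\le f(x,y).
\]
The means of $\tilde u_w$ and $\tilde v_w$ are at least $\max\{0,p_w-m^{-2}\}$. Therefore
\[
\int\tilde f\,d(P_X\times P_Y)\ge\P\{W\le m\}-\frac2m.
\]

The level sets of $(\tilde u_w)_{w\le m}$ partition the $x$-space into at most $M=(m^2+1)^m$ cells, and the same holds for the $y$-space. Call a cell \emph{large} if its probability is at least $1/(mM)$. On each side, the other cells have total probability at most $1/m$. Since $\tilde f\le f$, they contribute at most $2/m$ to the integral of $\tilde f$.

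On a product $A\times A'$ of large cells, $\tilde f$ is constant. Apply Lemma~\ref{lem:rect} to the normalized indicators of $A$ and $A'$. We may take $r=m^3$, since $(mM)^2\le e^{m^3}$ for $m\ge2$. This gives
\[
\int_{A\times A'}\tilde f\,d(P_X\times P_Y)\le e^{-c\theta(m^3)}\P\{X\in A,\,Y\in A'\}.
\]
Summing over the large cells and using $\theta(m^3)\ge e^{-1}\tau_{m^3}(\sigma)$ proves~\eqref{eq:key}.

By~\eqref{eq:sorted} and~\eqref{eq:key},
\[
H(W)\ge(\log2)\sum_{j\ge1}\P\{W>2^j\}\ge c\sum_{j\ge1}\min\{1,\tau_{8^j}(\sigma)\}-4\log2.
\]
Since $\tau_r$ is nonincreasing in $r$, the last sum is at least $L(\sigma)/3-1$. Together with~\eqref{eq:head}, this gives $\Psi(\sigma)\le C(1+H(W))$.

\smallskip
\emph{Infinite dimension.} An admissible $W$ for $(X,Y)$ is admissible for every $(X^d,Y^d)$. The lower bound on $G$ therefore follows by monotone convergence. If $\sum_k\sigma_k=\infty$, letting $d\to\infty$ in~\eqref{eq:key} gives $\P\{W\le m\}\le4/m$ for all $m$, which is impossible.

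Thus the existence of an admissible $W$ implies $\sum_k\sigma_k<\infty$, which implies $J<\infty$. Finally, $J<\infty$ implies that an admissible $W$ exists, by Proposition~\ref{prop:wyner} below.
\end{IEEEproof}

\subsection{Gaussian Processes}

We return to $n$ agents. Let $X_1,\ldots,X_n$ be jointly Gaussian, each a finite or infinite sequence. This covers every Gaussian process that is determined by countably many of its values. After centering and Gram--Schmidt orthogonalization at each agent, we may assume that each $X_i$ has i.i.d.\ standard coordinates. The joint covariance is then a bounded operator $\Sigma$ whose diagonal blocks are identities. The singular values of its block $\Sigma_{ij}$ are the canonical correlations of $X_i$ and $X_j$.

\begin{thm}\label{thm:gauss}
An admissible $W$ exists if and only if $\Sigma$ has a bounded inverse and $\Sigma^{-1}-I$ is trace class. In that case,
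\[
c_n\Psi(\Sigma^{-1}-I)\le1+G(X_1;\ldots;X_n)\le Cn^2\Psi(\Sigma^{-1}-I),
\]
where $c_n>0$ depends only on $n$. In particular, $G$ is then finite if and only if $\sum_ks_k(\Sigma^{-1}-I)\log k<\infty$.
\end{thm}

\begin{IEEEproof}
Suppose that $\Sigma^{-1}-I$ is trace class. The $d$-th truncation of the source is bilinear, and its covariance $\Sigma_d$ is a compression of $\Sigma$. Its interaction matrices are, up to sign, blocks of $\Sigma_d^{-1}-I$. By the min--max principle, applied separately to the eigenvalues above and below $1$, we have $s_k(\Sigma_d^{-1}-I)\le s_k(\Sigma^{-1}-I)$. Proposition~\ref{prop:limit} gives an admissible $W$ and the upper bound.

Conversely, suppose that an admissible $W$ exists. Each $P_{X_i|W=w}$ is absolutely continuous with respect to $P_{X_i}$. So the joint law is absolutely continuous with respect to the product of the marginals. By the Feldman--H\'ajek theorem~\cite{Bog}, this holds only if $\Sigma$ has a bounded inverse and $\Sigma-I$ is Hilbert--Schmidt.

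Fix $i\ne j$, and let $\rho_k=s_k(\Sigma_{ij})<1$. The canonical variables of $X_i$ and $X_j$ form independent Gaussian pairs with correlations $\rho_k$. After scaling, they are a Gaussian signal and its noisy observation, with $\sigma_k=\rho_k/\sqrt{1-\rho_k^2}\ge\rho_k$. Theorem~\ref{thm:lc} shows that $\Sigma_{ij}$ is trace class and that $\Psi(\Sigma_{ij})\le C(1+G)$. Hence $\Sigma-I$ and $\Sigma^{-1}-I$ are trace class. By the sum property,
\[
\Psi(\Sigma-I)\le C_n(1+G),
\]
where $C_n$ depends only on $n$.

Write $\Sigma^{-1}-I=T+T'$, where $T$ and $T'$ correspond to the eigenvalues $\lambda\ge1/2$ and $\lambda<1/2$ of $\Sigma$. Then $s_k(T)\le2s_k(\Sigma-I)$, so $\Psi(T)\le4\Psi(\Sigma-I)$. The operator $T'$ has finite rank, and its tail entropy is at most its rank. Thus
\[
\Psi(T')\le1+3\sum_{\lambda<1/2}\log\frac1\lambda\le1+12\sum_\lambda(\lambda-1-\log\lambda).
\]
The last sum is twice the relative entropy of the joint law with respect to the product of the marginals. That relative entropy equals $\sum_{i\ge2}I(X_i;X_1,\ldots,X_{i-1})$, which is at most $(n-1)G$. One more use of the sum property gives the lower bound.
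\end{IEEEproof}

\section{Arbitrary Distributions}\label{sec:arb}

Without log-concavity, the covariance does not decide whether exact simulation is possible. For instance, a discrete signal is itself admissible, whatever its covariance. We first give a sufficient condition that holds for every source.

\begin{prop}\label{prop:wyner}
If $J(X_1;\ldots;X_n)<\infty$, then an admissible $W$ exists.
\end{prop}

For the Gaussian noise channel there is an exact criterion, with no assumption on the input distribution.

\begin{thm}\label{thm:mm}
Let $X$ have any distribution $\mu$ on $\ell^2$, and let $Y=X+Z$. An admissible $W$ for $(X,Y)$ exists if and only if
\begin{equation}\label{eq:mm}
\int_0^1\sqrt{\log\frac1{\mu(B(x,r))}}\;dr<\infty\qquad\text{for $\mu$-almost every }x.
\end{equation}
\end{thm}

Both constructions use lower envelopes over nested partitions. This is the idea behind the dyadic decomposition of~\cite{LE}, and it also appears in~\cite{CSB}.

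\begin{lem}\label{lem:env}
Let $x$ range over a finite product of separable metric spaces. Let $F(x,y)\ge0$ be continuous in $x$ and measurable in $y$. Then $F$ is a countable sum of terms $\mathbf 1_A(x)b(y)$, where $A$ is a product of Borel sets and $b\ge0$ is measurable.
\end{lem}

\begin{IEEEproof}
In each factor, choose nested countable Borel partitions whose diameters tend to zero. For $j\ge1$, let $F_j(x,y)$ be the infimum of $F(\cdot,y)$ over the level-$j$ box containing $x$, and put $F_0=0$. The infimum is measurable by separability, and $F_j\uparrow F$ by continuity. Hence $F=\sum_{j\ge1}(F_j-F_{j-1})$, and the $j$-th increment is nonnegative and constant in $x$ on each level-$j$ box.
\end{IEEEproof}

The next argument is related to the virtual continuity of trace-class kernels~\cite{VZP}.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:wyner}]
Let $V$ make the $X_i$ conditionally independent, with $I(V;X_1,\ldots,X_n)<\infty$. Then $P_{VX_i}$ has a density $a_i(v,x_i)$ with respect to $P_V\times P_{X_i}$. The source has density $\E\prod_ia_i(V,x_i)$ with respect to the product of its marginals.

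Write each $a_i$ as a countable sum of measurable functions $a_{im}$ with values in $[0,1]$. The density becomes a countable sum of terms
\[
F\big(a_{1m_1}(\cdot,x_1),\ldots,a_{nm_n}(\cdot,x_n)\big),\qquad F(g_1,\ldots,g_n)=\E\prod_ig_i(V).
\]
The function $F$ is Lipschitz on $n$-tuples of $[0,1]$-valued elements of the separable space $L^1(P_V)$. The maps $x_i\mapsto a_{im}(\cdot,x_i)$ into this space are measurable. By Lemma~\ref{lem:env}, the density is a countable sum of nonnegative multiples of indicators of product sets. The index of this sum is admissible.
\end{IEEEproof}

Theorem~\ref{thm:mm} is proved in Appendix~\ref{app:mm}. The link with majorizing measures is that the log-likelihood of the channel is a Gaussian process indexed by the input. Continuity of this process gives an expansion, and an expansion forces the process to be bounded on large sets of inputs.

\section{Conclusion}

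We determined the common entropy, up to constants, for all Gaussian sources and for all log-concave signals in white Gaussian noise. For a Gaussian pair with canonical correlations $1>\rho_1\ge\rho_2\ge\cdots$, the quantities $I$, $J$ and $G$ are finite exactly when $\sum\rho_k^2$, $\sum\rho_k$ and $\sum\rho_k\log k$ converge, respectively. The first of these criteria is classical, and the second also follows from the formula in~\cite{SC}.

The common entropy of $(X,Y)$ is also, within one bit, the communication needed to simulate the channel from $X$ to $Y$ exactly without shared randomness. With unlimited shared randomness, $I+\log(I+1)+O(1)$ nats suffice~\cite{SFRL}. Example~\ref{ex:bm} shows that this resource can be indispensable. For a Brownian input, no finite message suffices even with discrete shared randomness, because the two together would be admissible.

We have not tried to optimize the constants, and the sharp leading constant in~\eqref{eq:iid} is not determined here. For an arbitrary input, Theorem~\ref{thm:mm} decides when the message can be finite almost surely. For finite expected length, Theorem~\ref{thm:lc} gives only a sufficient condition outside the log-concave class, and an exact criterion remains open.

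\appendix

\subsection{Proof of Proposition~\ref{prop:psi}}\label{app:psi}

We have $\sum_{j\ge0}\tau_{2^j}(s)=\sum_ks_k\lceil\log_2k\rceil$. If this sum is finite, so is $\Psi(s)$. Conversely, if $L(s)<\infty$, then $\tau_{2^j}<1$ for all large $j$. All the tails are then finite, and their sum converges.

For the comparison property, $1+t_k\le(1+s_k+s_k^2)^\alpha\le(1+s_k)^{2\alpha}$. Also, $\tau_r(s)\le1$ implies $\tau_r(t)\le2\alpha\tau_r(s)$, so $L(t)\le2\alpha L(s)$.

For the sum property, use the inequalities $s_{2k}(T+T')\le s_{2k-1}(T+T')\le s_k(T)+s_k(T')$. Writing $s=s(T)$ and $s'=s(T')$, they give
\[
\sum_k\log(1+s_k(T+T'))\le2\sum_k\log(1+s_k)+2\sum_k\log(1+s_k')
\]
and $\tau_{2r}(s(T+T'))\le2\tau_r(s)+2\tau_r(s')$. The latter implies $L(s(T+T'))\le1+2L(s)+2L(s')$, and the claim follows.

\subsection{Proof of Lemma~\ref{lem:block}}\label{app:block}

The proof combines three known devices: Grothendieck's inequality as used in communication complexity~\cite{LS}, Newman's sampling argument~\cite{Newman}, and the correction of a multiplicative approximation by a rarely used remainder~\cite{KLE,YT}. We use Grothendieck's inequality in the following form, which holds because the real Grothendieck constant is less than $2$~\cite{Krivine}. For any finite set of unit vectors, there are jointly distributed random signs $\epsilon_p,\epsilon_q'$, indexed by the vectors, such that $\E[\epsilon_p\epsilon_q']=\frac12\langle p,q\rangle$ for all $p,q$.

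We first prove the following claim. For every integer $m\ge1$, the function $(16+\langle u,v\rangle)^m$ on $\|u\|,\|v\|\le1$ has an expansion whose label has entropy at most $C(m+\log d)$, for every distribution of $(u,v)$.

The unit sphere has a $\frac12$-net of size at most $5^d$. Scaling the net by $2$ gives a set $\mathcal V$ of vectors of norm $2$ whose convex hull contains the unit ball. Choose measurable weights $\chi_p(u)\ge0$, $p\in\mathcal V$, with $\sum_p\chi_p(u)=1$ and $\sum_p\chi_p(u)p=u$. For $\mathbf p,\mathbf q\in\mathcal V^m$, put
\[
\chi_{\mathbf p}=\prod_{l=1}^m\chi_{p_l},\qquad\Phi(\mathbf p,\mathbf q)=\prod_{l=1}^m\Big(2+\frac{\langle p_l,q_l\rangle}8\Big)\ge1.
\]
Then
\begin{equation}\label{eq:lift}
(16+\langle u,v\rangle)^m=8^m\sum_{\mathbf p,\mathbf q}\Phi(\mathbf p,\mathbf q)\chi_{\mathbf p}(u)\chi_{\mathbf q}(v).
\end{equation}

Take $m$ independent copies of the Grothendieck signs for the unit vectors $p/2$, $p\in\mathcal V$. The matrix $\Phi$ is the mean of the random matrix with entries
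\[
\prod_{l=1}^m\big(2+\epsilon_{l,p_l}\epsilon'_{l,q_l}\big)\in[1,3^m].
\]
This random matrix is a sum of $2^m$ nonnegative matrices of rank at most one, because
\[
2+\epsilon\epsilon'=\mathbf 1\{\epsilon=1\}(2+\epsilon')+\mathbf 1\{\epsilon=-1\}(2-\epsilon').
\]

Let $\delta=1/(dm)$, and let $\hat\Phi$ be the average of $N=2\cdot9^m(dm)^3$ independent copies of the random matrix. By Hoeffding's inequality, the probability that some entry of $\hat\Phi-\Phi$ exceeds $\delta$ in absolute value is at most $2\cdot25^{dm}e^{-4dm}<1$. Fix a realization with no such entry. Since $\Phi\ge1$, we have, entrywise,
\[
\Phi=\frac{\hat\Phi}{1+\delta}+\Phi',\qquad0\le\Phi'\le2\delta\Phi.
\]

Split $\hat\Phi$ into its $2^mN$ terms of rank at most one, and split $\Phi'$ into its individual entries. Substituting in~\eqref{eq:lift} gives an exact expansion. For every $(u,v)$, the label comes from $\Phi'$ with probability at most $2\delta$. Its entropy is therefore at most
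\[
\log2+\log(2^mN)+2\delta\,dm\log25\le C(m+\log d).
\]
This proves the claim.

To prove the lemma, reveal $a=\lfloor\|u\|\rfloor+1$ and $b=\lfloor\|v\|\rfloor+1$, and write
\[
e^{\langle u,v\rangle}=e^{-16ab}\sum_{m\ge0}\frac{(ab)^m}{m!}\big(16+\langle u/a,v/b\rangle\big)^m.
\]
Include $m$ in the label, and expand each term with $m\ge1$ using the claim. Given $(u,v)$, the index $m$ is Poisson with mean at most $17ab$. So the means of $a$, $b$ and $m$ are at most $C(1+\E\|U\|^2+\E\|V\|^2)$. Since $g(x)\le1+x$, their entropies satisfy a bound of the same form. Given $(a,b,m)$, the rest of the label has entropy at most $C(m+\log d)$. The lemma follows.

\subsection{Proof of Proposition~\ref{prop:limit}}\label{app:limit}

Suppose first that $W_d\in\{1,2,\ldots\}$ is admissible for the $d$-th truncation, and that the pmfs $p_d$ of $W_d$ are tight. We show that the full source has an admissible $W$ with $H(W)\le\liminf_dH(W_d)$.

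The functions $u_{d,i,w}=\P\{W_d=w\mid X_i^{(d)}\}$ take values in $[0,1]$. Pass to a subsequence along which $H(W_d)$ tends to its lower limit, $p_d$ converges to a pmf $p$, and each $u_{d,i,w}$ converges weakly in $L^2(P_{X_i})$. The limit $u_{i,w}$ is nonnegative and has mean $p(w)$. For cylinder sets $A_i$ and all large $d$,
\[
\P\{X_1\in A_1,\ldots,X_n\in A_n\}=\sum_{w:\,p_d(w)>0}p_d(w)\prod_{i=1}^n\frac{\int_{A_i}u_{d,i,w}\,dP_{X_i}}{p_d(w)}.
\]
The $w$-th term is at most $p_d(w)$, so tightness lets us pass to the limit. Thus the source is a mixture of product measures with weights $p(w)$. Fatou's lemma gives the entropy bound.

If $\Psi(t)<\infty$, take sorted variables $W_d$ from Theorem~\ref{thm:upper}. Their entropies are at most $Cn^2\Psi(t)$, and they are tight by~\eqref{eq:sorted}.

If $\sum_kt_k<\infty$, construct $W_d$ by applying Lemma~\ref{lem:poisson} to every factor $e^{u_kv_k}$ in the proof of Theorem~\ref{thm:upper}. For any $r$, the labels with $k>r$ are all null, except with probability at most $11n^2\tau_r(t)$. The labels with $k\le r$ have joint entropy at most $Cn^2\sum_{k\le r}g(t_k)$, uniformly in $d$. By~\eqref{eq:sorted}, for each $\epsilon>0$ there is therefore an $m$, independent of $d$, such that some $m$ values of $W_d$ carry probability at least $1-\epsilon$. So the sorted variables $W_d$ are tight.

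\subsection{Proof of Lemma~\ref{lem:rect}}\label{app:rect}

The slicing theorem of Klartag and Lehec~\cite{KL} states that a log-concave pdf $p$ on $\mathbb R^k$ with covariance $K$ has $h(p)\ge\frac12\log\det K-Ck$. Such a pdf also satisfies $h(p)\le k-\log\sup p$~\cite{BM}. Hence the pdf of $X^k$ is at most $(C/\bar\sigma_k)^k$.

Let $\xi\sim aP_X$ and $\eta\sim bP_Y$. Both have bounded pdfs and finite second moments. The pdf of $\xi^k$ is at most $\|a\|_\infty$ times that of $X^k$. Therefore
\[
h(\xi^k)\ge k\log\bar\sigma_k-Ck-\log\|a\|_\infty.
\]
The conditional pdf of $Y^k$ given $Y_{k+1}^d$ is a mixture of translates of the standard Gaussian pdf, so it is at most $1$. By the chain rule for relative entropy,
\[
h(\eta^k\mid\eta_{k+1}^d)\ge-\E\log p_{Y^k|Y_{k+1}^d}(\eta^k\mid\eta_{k+1}^d)-D(P_\eta\|P_Y)\ge-\log\|b\|_\infty.
\]

Put $\gamma_k=\exp\big(h(\xi_k\mid\xi^{k-1})+h(\eta_k\mid\eta_{k+1}^d)\big)$. The two bounds and the chain rule for entropy give
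\[
(\gamma_1\cdots\gamma_k)^{1/k}\ge c\,e^{-r/k}\bar\sigma_k.
\]
Carleman's inequality states that $\sum_k(\gamma_1\cdots\gamma_k)^{1/k}\le e\sum_k\gamma_k$. So the coupling $\pi$ of Lemma~\ref{lem:coupling} satisfies
\[
\sum_k\Cov_\pi(\xi_k,\eta_k)\le-c\theta(r).
\]

We have $\log f(x,y)=\langle x,y\rangle-\|x\|^2/2-\beta(y)$, where $\beta(y)=\log\E e^{\langle X,y\rangle-\|X\|^2/2}$. The function $\beta$ is continuous, and lies between an affine function and $\|y\|^2/2$. Let $\E_\otimes$ denote expectation when $\xi$ and $\eta$ are independent. Only the inner product is affected by the coupling, so
\[
\E_\pi\log f(\xi,\eta)\le\E_\otimes\log f(\xi,\eta)-c\theta(r).
\]

Since $f$ is continuous, averaging over small balls shows that $t\,a(x)b(y)\le f(x,y)$ whenever $x$ and $y$ are Lebesgue points of $a$ and $b$. This inequality therefore holds almost surely under every coupling, including $\pi$. The variables $\log a(\xi)$ and $\log b(\eta)$ are integrable because $a$ and $b$ are bounded. For $t>0$ we conclude that
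\begin{align*}
\log t&\le\E_\pi\log\frac{f(\xi,\eta)}{a(\xi)b(\eta)}\le\E_\otimes\log\frac{f(\xi,\eta)}{a(\xi)b(\eta)}-c\theta(r)\\
&\le\log\P\{a(X)b(Y)>0\}-c\theta(r),
\end{align*}
where the last step is Jensen's inequality.

\subsection{Proof of Theorem~\ref{thm:mm}}\label{app:mm}

We use two theorems on the Gaussian process $\langle x,Z\rangle$, $x\in\ell^2$.
\begin{itemize}
\item Fernique's continuity theorem~\cite[Chs.~11--12]{LT}. Let $\nu$ be a probability measure on a compact set $T$. If
\[
\lim_{\epsilon\to0}\ \sup_{x\in T}\int_0^\epsilon\sqrt{\log(1/\nu(B(x,r)))}\,dr=0,
\]
then the process has a version that is continuous on $T$.
\item Talagrand's majorizing measure theorem~\cite{Tal87},~\cite[Ch.~2]{Tal14}. Let $T$ be countable, with $\E\sup_{x\in T}\langle x,Z\rangle<\infty$. Then there are sets $T_j$ with $|T_j|\le2^{2^j}$ and
\[
\sup_{x\in T}\sum_{j\ge0}2^{j/2}\operatorname{dist}(x,T_j)<\infty.
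\]
\end{itemize}
By the Cameron--Martin formula, $P_{XY}$ has density $F(x,y)=\exp(\langle x,y\rangle-\|x\|^2/2)$ with respect to $\mu\times P_Z$.

\smallskip
\emph{Sufficiency.} Assume~\eqref{eq:mm}. By Egorov's theorem and inner regularity, $\mu$ is carried by countably many compact sets, on each of which
\[
\int_0^\epsilon\sqrt{\log(1/\mu(B(x,r)))}\,dr\to0\quad\text{uniformly as }\epsilon\to0.
\]
Let $T$ be one of these sets, and let $\nu$ be the image of $\mu$ under a measurable nearest-point map to $T$. Then $\nu(B(x,2r))\ge\mu(B(x,r))$ for $x\in T$. By Fernique's theorem, $F$ has a version that is continuous in $x\in T$. Lemma~\ref{lem:env} expands it there. Restricting each expansion to the part of its set not covered by earlier sets, and adding, gives an admissible $W$.

\smallskip
\emph{Necessity.} Let $W$ be admissible. Put $u_w(x)=\P\{W=w\mid X=x\}$ and $b_w=dP_{Y|W=w}/dP_Z$. Then $F=\sum_wu_wb_w$ almost everywhere. The countably many sets
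\[
A=\{x:\ u_w(x)\ge1/m,\ \|x\|\le m\},\qquad w,m\ge1,
\]
cover $\mu$-almost every point. It suffices to prove~\eqref{eq:mm} on each such set with $\mu(A)>0$.

Draw an infinite i.i.d.\ sample $T$ from $\mu(\cdot\mid A)$. Almost surely, its closure contains $\mu$-almost every point of $A$. By Fubini's theorem, almost surely it also satisfies
\[
\inf_{x\in T}\langle x,y\rangle\ge\log(b_w(y)/m)\quad\text{for $P_Z$-almost every }y.
\]
Fix a sample with both properties. By symmetry of $Z$, $\sup_{x\in T}\langle x,Z\rangle$ is finite with positive probability. The maximum over any finite subset of $T$ has variance at most $m^2$, by the Gaussian Poincar\'e inequality. The means of these maxima must therefore be bounded, so $\E\sup_{x\in T}\langle x,Z\rangle<\infty$.

Take the sets $T_j$ from Talagrand's theorem, and put $d_j(x)=\operatorname{dist}(x,T_j)$. By Fatou's lemma, $\sum_j2^{j/2}d_j(x)<\infty$ on the closure of $T$.

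For any point $z$ and any $\epsilon>0$, the set of $x$ with $\mu(B(z,\|x-z\|))<\epsilon$ has $\mu$-measure at most $\epsilon$. If $z\in T_j$ is nearest to $x$, this ball lies in $B(x,2d_j(x))$. A union bound over $T_j$ gives
\[
\mu\big\{x:\ \mu(B(x,2d_j(x)))<2^{-2^{j+1}}\big\}\le2^{-2^j}.
\]
By the Borel--Cantelli lemma, for almost every $x$ there is a $j_0$ such that the integrand in~\eqref{eq:mm} is at most $2^{(j+1)/2}$ whenever $j\ge j_0$ and $r\ge2d_j(x)$. For almost every $x\in A$ we have $d_j(x)\to0$, so every $r>0$ has a least such $j$. If that $j$ exceeds $j_0$, then $r<2d_{j-1}(x)$. Hence the integral is at most
\[
2^{(j_0+1)/2}+\sum_{j>j_0}2^{(j+1)/2}\cdot2d_{j-1}(x)<\infty.
\]

\end{document}
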